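# Short Proofs for Irreversible Self-Assembly with Negative Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doty, Kari, and Masson proved two results about irreversible tile assembly with negative glue strengths. First, $t$ steps leave $\Omega(t)$ tiles bound. Second, a Turing machine using space $s$ can be simulated by assemblies of size $O(s)$. We give simpler proofs of both, in the same model. The first follows from one potential that increases at every step, which also supplies a correction needed for seeds of more than one tile. For the second, we replace the scaffold and cleanup phases of the original construction by a fixed frame of eleven tiles. Each configuration is discarded in a single detachment, and at most three cuts ever need to be computed.

## 1 Introduction

In Winfree's abstract Tile Assembly Model (aTAM) [10], a square tile joins an assembly when its bonds to that assembly have total strength at least a threshold $\tau$. If some bonds are repulsive, a new tile can weaken a cut elsewhere, and the assembly can break. Reif, Sahu, and Yin [7] studied this effect with reversible attachments. Doty, Kari, and Masson [3] studied it with irreversible ones, and obtained an impossibility theorem and a construction. This paper reproves both.

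The impossibility theorem says that the total bond strength after $t$ steps is at least $t/2$. The proof in [3] sums the changes caused by attachments and by detachments separately, and then compares the numbers of the two kinds of step. We merge these counts into one increasing quantity. The energy accounting is theirs, so the simplification here is modest. It does reveal that the statement needs an additive constant for general seeds.

The larger simplification is in the construction. For each machine step, the system of [3] attaches a scaffold, copies the data, computes, copies again, and detects completion. It then cuts the output free by removing and replacing its neighbors one tile at a time. Each of these removals must avoid opening an unintended cut, which [3] identifies as a main difficulty.

We avoid the cutting by never bonding consecutive configurations along their length. A tile that reads a symbol correctly has interaction $0$ with it, and a tile that reads it incorrectly is repelled. The assembly then consists of at most three unbreakable pieces, with a constant number of nonzero bonds between them. One table specifies all strengths, and one lemma verifies every possible order of events. As in [3], the temperature is 2, tiles attach singly, detachments may be delayed, the tape grows on demand, and $t$ machine steps consume $O(st)$ tiles.

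Several ingredients come from earlier work. Selecting a tile by repelling the wrong candidates appears in Doty, Patitz, and Summers [4, Theorem 6.2] and in Patitz, Schweller, and Summers [6]. Back-and-forth growth is the standard zig-zag technique [8, 1]. The closest later work is by Schweller and Sherman [9], who exchange data on a permanent base and treat strongly bonded pieces as indivisible when checking cuts. We do both. Their simulation consumes only $O(1)$ tiles per step and lets only equal glues interact, which neither ours nor that of [3] achieves. However, it works in the two-handed model and attaches multi-tile gadgets. Padilla et al. [5] also obtain constant consumption per step, using tiles that pass signals. Our proofs use no result from these papers.

Section 2 defines the model. Section 3 proves the impossibility theorem, and Section 4 gives the simulation. The appendix treats large seeds and the iteration of other functions.

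## 2 Abstract Tile Assembly Model

We use the model of [3]. A *tile type* is an unrotatable unit square with a glue on each side, and a strength function assigns an integer to each pair of glues. Unequal glues may interact, as they do in the construction of [3]. By giving every side of every type its own glue, we may therefore choose the strength freely for each way of placing two types next to each other.

An *assembly* $\alpha$ is a finite nonempty placement of tiles on $\mathbb Z^2$, and $|\alpha|$ is its number of tiles. Any two adjacent tiles form a *bond*, whose strength may be positive, zero, or negative. A *cut* is a partition of the tiles into two nonempty sets. Its strength is the sum of the strengths of the bonds crossing it. At *temperature* $\tau\in\mathbb Z^+$, an assembly is *stable* if all its cuts have strength at least $\tau$.

A *tile assembly system* (TAS) consists of finitely many tile types, a strength function, a temperature, and a stable *seed* assembly $\sigma$. A *run* starts with $\sigma$ and an unlimited supply of single tiles. It performs the following *steps*, in any order, on assemblies descended from $\sigma$.

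- **Attachment.** A tile is placed at an empty site where its bonds sum to at least $\tau$. The assembly need not be stable at that moment.
- **Detachment.** An assembly splits along a cut of strength at most $\tau-1$. Both pieces remain available for further steps.

An assembly is *producible* if it is $\sigma$ or results from a step of some run. It is *terminal* if no step applies to it.

## 3 Limitation of Tile Reuse

Let $\Phi(\alpha)$ be the sum of the strengths of all bonds of $\alpha$, called the (negative) free energy in [3]. Following the potential method [2], define
$$\Psi(\alpha)=\Phi(\alpha)-\left(\tau-\tfrac12\right)(|\alpha|-1).$$
Both functions vanish on single tiles. Extend them to multisets of assemblies by summing.

**Theorem 3.1.** *If $S$ is the multiset of assemblies after $t$ steps of a run, then $\Phi(S)\ge t/2+\Psi(\sigma)$. In particular, $\Phi(S)\ge t/2$ when the seed is a single tile.*

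*Proof.* If a cut of strength $k$ divides $\gamma$ into $\alpha$ and $\beta$, then
$$\Psi(\gamma)-\Psi(\alpha)-\Psi(\beta)=k-\tau+\tfrac12.$$
Joining requires $k\ge\tau$ and splitting requires $k\le\tau-1$, so either step raises $\Psi$ by at least $\frac12$. Hence $\Phi(S)\ge\Psi(S)\ge\Psi(\sigma)+t/2$. ∎

Suppose that all strengths are at most $g\ge1$, and that $n$ tiles lie in assemblies of size greater than one. These tiles form at most $2n$ bonds, so $2gn\ge\Phi(S)$. Thus at least $t/(4g)-O(1)$ tiles are bound at step $t$ and at every later step. This is the sense in which [3] shows that $\Omega(t)$ tiles are bound forever.

The proof uses neither the geometry nor the sizes of $\alpha$ and $\beta$. It therefore also covers the other irreversible models considered in [3]: two-handed assembly (both joined pieces may be large), assembly of general graphs, and unseeded assembly (the initial potential is $0$).

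The arXiv version of [3] states $\Phi(S)\ge t/2$ for every seed and proves it for a single-tile seed. Section A.1 shows that an additive term is necessary in general.

## 4 Turing Machine Simulation

Fix a deterministic Turing machine $M$ with one tape, infinite to the right. The head starts on the first cell in a non-halting state, and a left move from that cell leaves it in place. The space used is the number of cells that hold input or are visited.

**Theorem 4.1.** *There are a tile set and a strength function, depending only on $M$, and for each input $x$ a seed of size $O(|x|+1)$ spelling out the initial configuration, with the following properties at temperature 2.*

1. *Every maximal run writes the successive configurations of $M$ on $x$.*
2. *If $M$ uses space $s$ on $x$, every producible assembly has at most $3s+20$ tiles.*
3. *If $M$ also halts after $t$ transitions, every run has at most $t(2s+7)$ steps, and so uses $O(st)$ tiles. Exactly one producible terminal assembly contains a designated tile type, and it displays the halting configuration.*

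Figure 1 gives an overview. A C-shaped frame $F$ holds a row of *reader* tiles that records the current configuration. A transition has three stages.

**(a)** The row turns back along the middle line with *writer* tiles, which display the next configuration. This completes a hairpin $H$. Its last tile lowers its hold on the frame from 3 to 2.

**(b)** A new row $N$ of readers copies the middle line from the other side. It holds the frame with strength 3.

**(c)** At the right end, $N$ repels $H$, making their net interaction $-1$. This frees $H$ but not $N$. Since $H$ is in the way, $N$ cannot turn back until $H$ has left.

```
             (a)               (b)               (c)
 y =  2   F F F F           F F F F           F F F F
 y =  1   F H H H H H H     F H H H H H H     F
 y =  0   F     < H H H     F H H H H H H     F
 y = -1   F                 F N N N N >       F N N N N N N
 y = -2   F F F F           F F F F           F F F F
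```
*Figure 1. One transition. The next transition is its mirror image.*

### 4.1 Definition of the Tile Set

**Configurations.** Let $\Gamma$ consist of the tape symbols and the *head symbols*, which are pairs of a state and a tape symbol. A *configuration* is any word $w={\vdash}c_1\cdots c_n{\dashv}$ with all $c_i\in\Gamma$ and exactly one head symbol.

To *pad* a non-halting configuration, insert a new symbol $*$ before $\dashv$ if $c_n$ is the head symbol, and otherwise do nothing. The symbol $*$ stands for a fresh blank cell. Write the padded word as $u_1\cdots u_m$, note that $m\ge4$, and put $u_0=u_{m+1}=\#$. The successor $w'$ of $w$ is a configuration of length $m$ whose $j$th letter is
$$\varphi(u_{j-1},u_j,u_{j+1}).$$
Here $\varphi$ is the usual local rule of $M$, which preserves the end markers and treats $*$ as a blank.

**Tile types.** The frame $F$ has eleven distinct types. They form a path through the sites $(0,y)$ for $-2\le y\le2$ and the two *arms* $(1,\pm2),(2,\pm2),(3,\pm2)$.

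For each sign $\pm$, each padded non-halting configuration, and each $1\le j\le m$, include the types
$$\text{reader }R^\pm[u_{j-1},u_j],\qquad\text{writer }W^\pm[u_{j-1},u_j,u_{j+1}].$$
A type depends only on its sign and letters, so there are finitely many. We say that $W^\pm[a,b,c]$ *shows* the letter $\varphi(a,b,c)$.

**Strengths.** We use the following rules and their mirror images. Mirroring exchanges above with below, $+$ with $-$, and the frame tile at $(i,y)$ with the one at $(i,-y)$. **Every adjacency not listed has strength $-5$.**

| Rule | Adjacency | Strength |
|---|---|---|
| 1 | consecutive frame tiles, positioned as in $F$ | $5$ |
| 2 | $R^+[a,b]$ west of $R^+[b,c]$, or $W^+[a,b,c]$ west of $W^+[b,c,d]$ | $5$ |
| 3 | $R^+[a,b]$ above $W^+[a,b,c]$ | $5$ if $b={\dashv}$; otherwise $0$ |
| 4 | a $W^+$ showing $d$ above $R^-[a,b]$ | $1$ if $d=b={\vdash}$; $\;0$ if $d=b\in\Gamma$; $\;-2$ if $d={\dashv}$ and $b\in\{\dashv,*\}$ |
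| 5 | an upper arm tile above any $R^+$ | $1$ |
| 6 | the frame tile $(0,1)$ west of any $R^+$ | $0$ |
| 7 | the frame tile $(0,0)$ west of any $W^+$ | $-1$ |

**Hairpins.** For non-halting $w$, the *hairpin* $H^+(w)$ has $R^+[u_{j-1},u_j]$ at $(j,1)$ and $W^+[u_{j-1},u_j,u_{j+1}]$ at $(j,0)$, for $1\le j\le m$. Its writers show $w'$. Its tiles form a path of strength-5 bonds in the order
$$(1,1),\dots,(m,1),(m,0),\dots,(1,0).$$
Let $X^+(w)$ consist of $F$ and the readers of $H^+(w)$. Let $H^-(w)$ and $X^-(w)$ be the mirror images. The seed is $X^+(w_0)$, where $w_0$ is the initial configuration on $\max(|x|,1)$ cells.

### 4.2 Correctness

By rules 1–3, the only sides of frame or hairpin tiles that can form a strength-5 bond are those facing a consecutive position of their path. So the frame and a complete hairpin have no unused side of this kind. A nonempty proper initial segment of a hairpin has exactly one, which we call its *tip*.

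All other positive bonds have strength 1. By rules 4 and 5, only $R^\pm[\#,\vdash]$ can form two of them. In an assembly made of the frame and initial segments of hairpins, or in a hairpin alone, it follows that

> (†) a tile can attach only by a strength-5 bond to a tip, or as $R^\pm[\#,\vdash]$ vertically between an arm tile and a writer showing $\vdash$.

**Lemma 4.2.** *Let $w$ be non-halting. Starting from $X^\pm(w)$, the hairpin $H^\pm(w)$ is completed first. Then:*

- *If $w'$ is non-halting, the readers of $H^\mp(w')$ attach and $H^\pm(w)$ detaches whole, leaving $X^\mp(w')$. No other step is possible until all this has happened, and the detached hairpin is terminal.*
- *If $w'$ is halting, fewer than $m$ further tiles attach, giving a uniquely determined terminal assembly.*

*Proof.* By symmetry, start from $X^+(w)$. Let $H$ be the part of $H^+(w)$ present, and let $N$ be the row of readers on the line $y=-1$. We first determine all attachments that can precede a detachment, and then examine the cuts of the resulting assemblies.

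*(a) Writing.* While $H$ is incomplete, no writer shows $\vdash$, so by (†) only the tip of $H$ can grow. At $(m,0)$ it accepts only $W^+[u_{m-1},\dashv,\#]$. At $(j,0)$ with $j<m$, it accepts only types $W^+[a,u_j,u_{j+1}]$. The reader above contributes $0$ if $a=u_{j-1}$, and $-5$ otherwise. The only other neighbor is the frame when $j=1$, which contributes $-1$. So the intended writer, and no other tile, can attach.

*(b) Reading.* Now $H$ is complete and shows $w'=v_1\cdots v_m$. By (†), the only candidate is $R^-[\#,\vdash]$ at $(1,-1)$, and it attaches with strength $1+1+0$. After that, only the tip of $N$ can grow.

At $(j,-1)$ with $2\le j\le m$, the tip accepts only types $R^-[v_{j-1},b]$. Such a tile has total strength at least $5-2$ if rule 4 applies to it, and at most $5+1-5$ otherwise. This forces $b=v_j$ for $j<m$, and $b\in\{\dashv,*\}$ for $j=m$.

If $w'$ is halting, $N$ stops just before the head symbol, because no reader contains a halting state. Otherwise $N$ reaches column $m$. Exactly one of the two choices there is a tile type: $b=*$ if $v_{m-1}$ is a head symbol, and $b={\dashv}$ if it is not. Thus $N$ grows as the reader row of $H^-(w')$.

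*(c) Waiting.* If $b={\dashv}$, that row is complete, and its tip faces the occupied site $(m,0)$. If $b=*$, the row is completed by $R^-[*,\dashv]$ at $(m+1,-1)$, which touches neither $F$ nor $H$. Its tip faces $(m+1,0)$, where the only candidate, $W^-[*,\dashv,\#]$, is repelled by $H$ and has total strength $5-5$. In both cases growth stops while $H$ is present.

*Cuts.* Each assembly above has at most two negative bonds: one of strength $-1$ from rule 7, and one of strength $-2$ from rule 4. Each of $F$, $H$, and $N$ is connected by strength-5 bonds. A cut that splits any of them therefore has strength at least $5-1-2=2$. Every other cut isolates one of these pieces, and its strength follows from their pairwise interactions:

| Stage | $F$–$H$ | $F$–$N$ | $H$–$N$ | Cuts isolating $F$, $H$, $N$ |
|---|---|---|---|---|
| $H$ incomplete | $3$ | | | $3,\ 3$ |
| $H$ complete, $N$ empty | $2$ | | | $2,\ 2$ |
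| $N$ has $k$ tiles, $1\le k<m$ | $2$ | $\min(k,3)$ | $1$ | $\ge3,\ 3,\ \ge2$ |
| $N$ has at least $m$ tiles | $2$ | $3$ | $-1$ | $5,\ \mathbf{1},\ 2$ |

So the only possible detachment is that of the whole hairpin, and it is available exactly when $N$ has reached column $m$. In particular, the stalled assembly in the halting case is terminal.

After the detachment, $F\cup N$ has no negative bond and its two pieces are joined with strength 3, so it is stable. If the reader at $(m+1,-1)$ is needed and still missing, attaching it is the only possible step by (†). Either order of events thus yields $X^-(w')$.

Finally, the detached hairpin has no negative bond and is connected by strength-5 bonds, so it is stable. It has no tip and no arm tile, so by (†) it is terminal. ∎

*Proof of Theorem 4.1.* The seed is stable by the cut analysis above. Let $w_0,w_1,\dots$ be the successive configurations. By Lemma 4.2 and induction, every maximal run passes through $X^+(w_0),X^-(w_1),X^+(w_2),\dots$ until a halting configuration is written, and it sheds only terminal hairpins. This proves (1).

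A cell is added only when the head is on the last cell. Every padded word therefore has at most $s+1$ cells and two markers. A producible assembly contains at most the frame and three such rows, hence at most $11+3(s+3)$ tiles. This proves (2).

Each transition uses at most $2(s+3)$ attachments and one detachment. Designate any frame type. The only producible terminal assembly containing it is the one in the halting case of Lemma 4.2, whose writers show the halting configuration. This proves (3). ∎

## 5 Conclusion

The limit on tile reuse follows from one increasing potential. The space-efficient simulation follows from reading with strength-0 bonds, which leaves nothing to clean up. Our tile set relies heavily on repulsion between unequal glues and consumes $\Theta(s)$ tiles per transition on a tape of length $s$. It would be interesting to know whether an equally short argument, with single-tile attachments, can reach the constant consumption of [9].

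## A Appendix

### A.1 Necessity of the Seed Term in Theorem 3.1

Let $\tau=2$. Take as seed eight distinct tiles forming the boundary of a $3\times3$ square, with strength-1 bonds around the ring. Every cut crosses at least two bonds, so the seed is stable.

A ninth tile attaches in the center, with strength $3$ to the north, $-1$ to the south, and $0$ to the east and west. The south tile is now held with strength $1+1-1$ and detaches. The southwest, west, northwest, southeast, east, and northeast tiles then detach in turn, each across a cut of strength 1.

After these $t=8$ steps, only the strength-3 bond remains. Thus $\Phi(S)=3<t/2$.

### A.2 Iterating Constant-Row Computable Functions

The construction of [3] is also described for iterating a *constant-row computable* function $f$. Here an ordinary tile system, with nonnegative strengths, grows a row spelling $y$ (with its ends marked) into a unique terminal assembly of fixed height $c$ whose top row spells $f(y)$. The assemblies in [3] have size proportional to the width of a single evaluation.

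Theorem 4.1 gives the same bound on the largest assembly. Suppose that the evaluations at $x,f(x),f(f(x)),\dots$ all have width at most $\ell$. A Turing machine stores the $c$ rows on $c$ tracks of its tape and adds attachable tiles until none remains. It then replaces the tape contents by the input row for the word spelled on the top track, and repeats. This machine uses space $O(\ell)$, so its simulation iterates $f$ with assemblies of size $O(\ell)$.

This reduction consumes polynomially many tiles in $\ell$ per evaluation, whereas the direct construction of [3] consumes $O(\ell)$. For Turing machines, Theorem 4.1 matches both the size bound and the tile count of [3].
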